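# Minimax Estimation of Conformal Metrics in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the geodesic distances of an unknown domain, and their conformal deformations, can be estimated from $n$ random points in near-linear time at the minimax rate, up to logarithms. On a closed $\mathcal C^k$ submanifold of dimension $d$, for every $k\ge2$, we compute the distances from one point to all the samples with relative error $O((\log n/n)^{k/d})$ in $O(n\log n)$ time. The same algorithm solves the eikonal equation on a periodic grid to any order $k$ in $O(n\log n)$ time, with an error bound that remains valid at the cut locus and at caustics. On an arbitrary set of positive reach, we compute the distance between two points with relative error $O((\log n/n)^{2/(2d-1)})$, which matches the exponent of Taupin's lower bound. The time is again near-linear, except for a merely Lipschitz conformal factor when $d=2$, where it is $n^{10/9}$ up to logarithms.

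## 1 Introduction

This paper concerns the time needed to estimate the shortest-path metric of a subset of $\mathbb R^N$ as accurately as a random sample allows.

**Definition 1.1.** Let $M\subset\mathbb R^N$ be compact and connected, and let $f$ be a positive function. A Lipschitz path $\gamma$ has *conformal length* $|\gamma|_f=\int f(\gamma)\|\dot\gamma\|$ and Euclidean length $|\gamma|$. The *conformal distance* $D(x,y)$ is the least conformal length of a path from $x$ to $y$ in $M$, and a path attaining it is a *geodesic*. The loss of an approximation $\widehat D$ is
$$l(\widehat D)=\sup_{x\ne y\in M}\left|1-\frac{\widehat D(x,y)}{D(x,y)}\right|.$$

The case $f=1$ is the induced metric, on which Isomap [24] is based. We use two sets of assumptions.

**Definition 1.2.** Fix an integer $2\le d\le N$ and $\tau,L>0$. Assume that $M$ has reach at least $\tau$ and that, for every $\rho>0$, its $\rho$-separated subsets have at most $1+(L/\rho)^d$ points.

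- In the *positive reach model*, $f:\mathbb R^N\to[1,L]$ is $L$-Lipschitz and can be evaluated anywhere.
- In the *$\mathcal C^k$ model*, where $k\ge2$ is an integer, $M$ is a $\mathcal C^k$ submanifold of dimension $d$ without boundary and $f:M\to[1,L]$ is $\mathcal C^k$. Near each point, $M$ is a graph over the tangent ball of radius $1/L$. The graph map, and $f$ read in this chart, have derivatives bounded by $L$ up to order $k$. Only the values of $f$ at the samples are given.

Constants, written $C$ or $O(\cdot)$, depend on the parameters of the model, which the algorithms know. They never depend on $N$, $n$, or the scales $r$ and $h$ below, which are assumed small enough. Time is counted on a real RAM with arithmetic, comparisons, square roots and rounding. An evaluation of $f$ is charged $O(N)$.

For sets of positive reach, Taupin [23] gave a graph estimator with loss $O((\log n/n)^{1/d})$ that computes one distance in quadratic time. He proved a minimax lower bound of order $n^{-2/(2d-1)}$ and left the optimal rate open. For $\mathcal C^k$ submanifolds, Aamari, Berenfeld and Levrard [1] showed that the minimax rate is $n^{-k/d}$ up to logarithms. Arias-Castro and Chau [6] treated $k=2$ with a mesh, and Sober, Ravier and Daubechies [22] obtained high-order bounds with moving least squares. These three estimators are defined as the metric of a reconstructed continuous set, which then has to be computed. As noted in [23, Section 4.4], doing so with a graph estimator enlarges the point cloud from $n$ to about $n^k$ points.

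We attain both optimal exponents in near-linear time. Logarithms and a factor $N$ are omitted in the table.

| Model | Earlier loss | Earlier cost | Loss here | Time here |
|---|---|---|---|---|
| positive reach, one pair | $n^{-1/d}$ | $n^2$ | $n^{-2/(2d-1)}$ | $n$ ($n^{10/9}$ if $d=2$ and $f$ is only Lipschitz) |
| $\mathcal C^k$, one source to all samples | $n^{-k/d}$ | a graph on $n^k$ points | $n^{-k/d}$ | $n$ |

Both algorithms exploit the same fact. A neighborhood graph pays for every position and every direction, whereas the geodesics leaving one source occupy only a $d$-dimensional set of positions and directions.

Section 2 collects local properties of the domain. Section 3 treats positive reach (Theorem 3.6). Its main step is an exact min-plus product that reads only a near-linear number of entries of a dense block of edges. This step plays the role of Monge matrix searching [4] in higher dimension. Its analysis uses Minty's parametrization of monotone sets [16], in the way that McCann, Pass and Warren [15] use it for transport plans. Coarse-to-fine pruning is also familiar in optimal transport [20].

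Section 4 treats smooth manifolds (Theorem 4.4) and the eikonal equation (Corollary 4.5). Fast marching [21, 25] solves that equation in $O(n\log n)$ time but is at best of first order. Higher-order schemes such as [17, 18] obtain their order where the solution is smooth. We know of no earlier near-linear algorithm with a uniform error bound of arbitrary order. Interpolating between traced rays is the wavefront construction method of seismic imaging [26]. We use the interpolated rays only as competitors in the length minimization, which squares their error and avoids inverting the exponential map.

Section 5 deduces the statistical results, Theorems 5.1 and 5.2. The proofs are in the appendices.

## 2 Local Geometry of the Domain

Let $\pi$ be the nearest-point projection onto $M$. We use three known results.

- **Federer [10, Theorems 4.8 and 4.18].** For $s<\tau$, the map $\pi$ is $\tau/(\tau-s)$-Lipschitz on the points within $s$ of $M$. For such a point $p$ and any $x\in M$,
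$$\langle p-\pi(p),x-\pi(p)\rangle\le\frac{\|p-\pi(p)\|\,\|x-\pi(p)\|^2}{2\tau}.\tag{1}$$
If $M$ is a submanifold and $x,y\in M$, then $y-x$ is within $\|y-x\|^2/2\tau$ of $T_xM$.
- **Boissonnat, Lieutier and Wintraecken [8, Theorem 1].** Points $x,y\in M$ with $\|x-y\|<2\tau$ are joined in $M$ by a path of length at most $2\tau\arcsin(\|x-y\|/2\tau)$.
- **Taupin [23, Proposition 2.4].** In the positive reach model, geodesics have reach at least $\mathcal T=\min(\tau/2,1/(8L))$. In particular, their unit tangent is $1/\mathcal T$-Lipschitz in arc length.

A *$\rho$-net* of a set is a $\rho$-separated subset that comes within $\rho$ of each of its points. Chaining the second result along a $\tau/4$-net of $M$ gives
$$\|x-y\|\le D(x,y)\le C\|x-y\|\le C'.\tag{2}$$

Even when $M$ is not a manifold, it is locally close to a $d$-dimensional flat.

**Lemma 2.1.** Let $z\in M$, $\rho\le\tau/4$, and let $Y\subset M\cap B(z,\rho)$ be finite and contain $z$.

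1. The convex hull of $Y$ lies within $5\rho^2/\tau$ of $M$.
2. In $O(N|Y|)$ time, one can compute a $d$-flat through $z$, with an orthonormal basis, such that $Y$ lies within $C\rho^2$ of it.

**Lemma 2.2.** Fix $R\ge4$. A $\rho$-separated subset of $M$ has $O(1)$ points in any ball of radius $R\rho$ centered on $M$. Given $n$ points $X\subset M$, one can compute in $O(Nn\log(1/\rho))$ time a $\rho$-net $Z$ of $X$, a net point within $\rho$ of each sample, and all pairs of net points at most $R\rho$ apart.

## 3 Polygonal Approximation on a Set of Positive Reach

This section uses the positive reach model. The analysis in [23] obtains an error of order $r^2$ when the Hausdorff distance $d_H(M,X)$ is at most $r^2$. A weaker condition is enough.

**Definition 3.1.** A point cloud $X\subset M$ *meets the geodesics at scale $r$* if every geodesic of Euclidean length $r$ passes within $r^2$ of a point of $X$.

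The regions that must contain a sample are now tubes of length $r$ and width $r^2$. This is also the shape of the region removed in the lower bound of [23].

### 3.1 Weighted Graph

As in algorithms for weighted regions [5], we place auxiliary vertices on pieces of hyperplanes. Let $\Lambda=10\sqrt d$. Let $A_1$ and $K\ge10\Lambda$ be large constants, fixed in Appendices B.2 and B.3 respectively.

Take an $r$-net $Z$ of $X$. For $z\in Z$, put $X_z=X\cap B(z,2\Lambda r)$, and let $e_1,\dots,e_d$ be the basis that Lemma 2.1 gives for $X_z$.

**Definition 3.2.** A *wall* with center $z$ and normal $e_i$ is a subset of the grid
$$\Big(z+r^2\sum_{j\ne i}\mathbb Z e_j\Big)\cap B(z,\Lambda r)$$
that contains every grid point within $A_1r^2$ of $\operatorname{conv}X_z$, and only points within $Cr^2$ of it. Its elements are *nodes*. Two walls with centers $z,z'$ and normals $e,e'$ are *linked* if, for $v=(z'-z)/\|z'-z\|$,
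$$\frac{Kr}{2}\le\|z-z'\|\le3Kr\qquad\text{and}\qquad|\langle v,e\rangle|,\ |\langle v,e'\rangle|\ge\frac1{4\sqrt d}.$$

**Lemma 3.3.** One wall for each center and normal can be computed in total time $O(N(n+r^{-(2d-1)})\log(1/r))$.

There are $O(r^{-d})$ walls. Each has $O(r^{-(d-1)})$ nodes and is linked to $O(1)$ others. Nodes of different walls count as distinct. By Lemma 2.1, every node is within $Cr^2$ of $M$.

We give segments of length $O(r)$ weights $w$ satisfying
$$\big|\,w(p,q)-|[p,q]|_f\,\big|\le Cr^2\|p-q\|.\tag{3}$$
The trapezoidal rule with $\lceil1/r\rceil$ intervals always achieves this. One interval is enough if $\nabla f$ is $L$-Lipschitz.

For $x,y\in M$ with $\|x-y\|\le3Kr$, set $\widehat D(x,y)=w(x,y)$. Otherwise, let $\widehat D(x,y)$ be the distance from $x$ to $y$ in the directed graph with the following edges:

- all edges from a wall to a linked wall, with weight $w$;
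- the edges from $x$ to the nodes within $3Kr$ of $x$, and from the nodes within $3Kr$ of $y$ to $y$, with weight $w$;
- the edges in both directions between each $z\in Z$ and the nodes of its walls, with weight $2L\Lambda r$.

**Proposition 3.4.** If $X$ meets the geodesics at scale $r$ and (3) holds, then $l(\widehat D)\le Cr^2$.

### 3.2 Relaxing a Block of Edges

The graph may have about $r^{-(3d-2)}$ edges, so we cannot afford to read it.

**Proposition 3.5.** Assume (3). Let $W,W'$ be linked walls, let $S\subset W$ be nonempty, and let $u:S\to\mathbb R$ be arbitrary. The values
$$U(q)=\min_{p\in S}\big(u(p)+w(p,q)\big),\qquad q\in W',$$
can be computed exactly with $O(r^{-(d-1)}\log(1/r))$ operations and evaluations of $w$.

Exchanging the endpoints of two nearly optimal edges cannot decrease their total weight by much. This forces such edges to be determined, up to a small error, by the transversal position of their midpoints. They therefore form a $(d-1)$-dimensional family, which a dyadic search can follow.

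### 3.3 Metric Approximation

**Theorem 3.6.** In the positive reach model, let $X$ have $n$ points and meet the geodesics at scale $r$.

1. If $\nabla f$ is $L$-Lipschitz, there is an approximation with $l(\widehat D)\le Cr^2$, any value of which can be computed from $X$ in deterministic time
$$O\big(N(n+r^{-(2d-1)})\log(1/r)\big).$$
2. For general $f$, there is a randomized approximation such that, with probability at least $1-r^2$, $l(\widehat D)\le Cr^2$ and any value is computed in time
$$O\big(Nn\log(1/r)+Nr^{-a}\log^5(1/r)\big),$$
where $a=2d-1$ if $d\ge3$ and $a=10/3$ if $d=2$.

The algorithm is Dijkstra's, with buckets [9] and with Proposition 3.5 for the relaxations. In the second case, the quadrature work is shared between edges by the multilevel Monte Carlo method of Heinrich and Sindambiwe [11].

## 4 Polynomial Approximation on a Smooth Manifold

This section uses the $\mathcal C^k$ model. Let $X\subset M$ satisfy $d_H(M,X)\le h$, and let $Z$ be an $h$-net of $X$. We write $\partial$ for differentials.

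### 4.1 Local Charts

Let $z\in Z$, and let $E_z$ be an $N\times d$ matrix with orthonormal columns spanning a space close to $T_zM$. Near $z$, the manifold is parameterized by
$$\psi_z(\zeta)=z+E_z\zeta+\varphi_z(\zeta),\qquad E_z^\top\varphi_z=0.$$
The metric tensor and the transition maps are
$$g_z=(f\circ\psi_z)^2\,(I+\partial\varphi_z^\top\partial\varphi_z),\qquad T_{z\to z'}(\zeta)=E_{z'}^\top(\psi_z(\zeta)-z').$$
In the spirit of [2], we fit polynomials to $\varphi_z$ and $f\circ\psi_z$. Substituting them in these formulas gives polynomial maps $\widehat\psi_z$, $\widehat g_z$ and $\widehat T_{z\to z'}$.

**Lemma 4.1.** In $O(N)$ time per net point, one can compute $E_z$, the fits, and a polynomial $H_z$ of degree at most $k+1$ with the following properties. The coefficients of $\widehat g_z$ are bounded. For each fixed $R$, whenever $\|\zeta\|,\|\zeta'\|,\|z-z'\|\le Rh$,

1. $\partial\varphi_z=O(h)$, $\ \widehat\psi_z-\psi_z=O(h^k)$ and $E_zE_z^\top-E_{z'}E_{z'}^\top=O(h)$;
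2. $\widehat g_z-g_z=O(h^k)$ and $\partial\widehat g_z-\partial g_z=O(h^{k-1})$;
3. $\widehat T_{z\to z'}-T_{z\to z'}=O(h^{k+1})$ and $\partial\widehat T_{z\to z'}-\partial T_{z\to z'}=O(h^k)$;
4. $H_z(\zeta,\zeta')=(1+O(h^k))\,D(\psi_z(\zeta),\psi_z(\zeta'))^2$.

Neighboring patches may disagree by $h^k$, but they do so in an almost normal direction. This gives the extra power of $h$ in item 3, which pays for the $1/h$ changes of chart along a geodesic.

### 4.2 Beams of Geodesics

Fix a source $x\in M$, a nearest net point $z_0$, and $\zeta_0=E_{z_0}^\top(x-z_0)$. For $\theta$ on the boundary of $[-1,1]^d$, let the *ray* $\gamma_\theta$ solve the geodesic equation, starting from $x$ in the direction $\partial\psi_{z_0}(\zeta_0)\theta$, with $f(\gamma_\theta)\|\dot\gamma_\theta\|=1$. Rays need not be minimizing. We follow them for a fixed time larger than the bound $C'$ in (2).

A *numerical ray* starts in chart $z_0$ at $\zeta_0$, with velocity $\theta$ normalized for $\widehat g_{z_0}(\zeta_0)$. It repeats two operations.

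1. In the current chart $z$, follow for time $h$ the Taylor polynomial of degree $k$ of the solution of the geodesic equation of $\widehat g_z$.
2. Choose a net point $z'$ nearest to $\widehat\psi_z(\zeta)$, and transfer the position and velocity to chart $z'$ by $\widehat T_{z\to z'}$ and its differential.

Lifting each piece by the true chart $\psi_z$ gives a curve $\beta_\theta$ on $M$. It has jumps at the times $jh$, where we take it right-continuous.

**Lemma 4.2.** We have $\|\beta_\theta-\gamma_\theta\|+\|\dot\beta_\theta-\dot\gamma_\theta\|=O(h^{k-1})$, and the jumps of $\beta_\theta$ are $O(h^k)$. On each face of the cube, the derivatives of $\theta\mapsto(\gamma_\theta(t),\dot\gamma_\theta(t))$ of orders $0$ to $k-2$ are Lipschitz, uniformly in $t$.

Divide the boundary of the cube into $O(h^{-(d-1)})$ cubes $\Theta$ of dimension $d-1$ and side at most $h$. In each, take a regular tensor grid $(\theta_a)$ with $k-1$ points per axis, and let $\lambda_a$ be its Lagrange polynomials. Trace the numerical rays with directions $\theta_a$.

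Let $z_j$ be the chart of the first of these rays at time $jh$, and write $E_j=E_{z_j}$. By Lemma 4.2, all of them are then within $O(h)$ of $z_j$. Let $\zeta_{j,a}$ be their positions, transferred to chart $z_j$ by $\widehat T$. Set $B_0=I$ and $B_{j+1}=E_{j+1}^\top E_jB_j$.

**Definition 4.3.** The *beam* over $\Theta$ consists of the following polynomials in $(\theta,\xi)\in\Theta\times\mathbb R^d$:
$$\zeta_j(\theta,\xi)=\sum_a\lambda_a(\theta)\,\zeta_{j,a}+jh\,B_j\xi,$$
$$S_J(\theta,\xi)=\sum_{j<J}\left(\frac h2+\frac1{2h}H_{z_j}\big(\zeta_j,\widehat T_{z_{j+1}\to z_j}(\zeta_{j+1})\big)\right).$$
For a large constant $A_2$ and $y\in M$, let
$$\widehat D(x,y)=\min_{\substack{\Theta,\ J\ge0\\ \|z_J-y\|\le A_2h}}\ \ \min_{\substack{\theta\in\Theta\\ \|\xi\|\le A_2h}}\left(S_J+\sqrt{H_{z_J}\big(\zeta_J,E_J^\top(y-z_J)\big)}\right).\tag{4}$$

The parameter $\xi$ spreads a correction of the endpoint over the whole path. The degree of $S_J$ is bounded independently of $J$, so each inner minimization has constant size.

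### 4.3 Metric Approximation

**Theorem 4.4.** In the $\mathcal C^k$ model, let $X\subset M$ satisfy $d_H(M,X)\le h$. Then (4) satisfies $l(\widehat D)\le Ch^k$. If each ball of radius $h$ centered on $X$ contains at most $m$ samples, then for any $x\in M$ all the values $\widehat D(x,y)$, $y\in X$, can be computed to relative precision $O(h^k)$ in deterministic time
$$O\big(Nmh^{-d}\log(1/h)\big).$$
The same time suffices for any single target $y\in M$.

Every candidate in (4) describes a broken geodesic on $M$, so it cannot be much smaller than $D(x,y)$. One candidate is $O(h^{k-1})$-close to a true geodesic, in position and in velocity. Since that geodesic is a critical point of the energy, the excess is $O(h^{2k-2})\le O(h^k)$. Finally, each pair $(\Theta,J)$ concerns only $O(m)$ targets. This bounds the total work however many beams focus at one place.

The flat torus $(\mathbb R/2\pi\mathbb Z)^d$ embeds isometrically in $\mathbb R^{2d}$. On it, $u=D(x,\cdot)$ is the viscosity solution of $\|\nabla u\|=f$ away from $x$, with $u(x)=0$. Taking $X$ to be a grid gives the following.

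**Corollary 4.5.** Let $k\ge2$ and let $f$ be a positive $\mathcal C^k$ function on the flat torus. From its values on a regular grid of $n$ points, the point-source solution of the eikonal equation can be computed at every grid point, with error $O(n^{-k/d})$, in $O(n\log n)$ time.

Thus accuracy $\varepsilon$ costs $O(\varepsilon^{-d/k}\log(1/\varepsilon))$. Over the $\mathcal C^k$ model, this is optimal up to the logarithm for deterministic algorithms, even for one pair on a known manifold.

**Proposition 4.6.** Let $M$ be the unit sphere of dimension $d$ and let $L$ be large enough. A deterministic algorithm that reads $n$ values of $f$, chosen adaptively, has worst-case error at least $n^{-k/d}/C$ on the distance between the poles.

## 5 Estimation from Random Samples

Let $X_n$ consist of $n$ independent samples from a probability measure $\mu$ with support $M$. As in [23], $\mu$ is *$d$-standard* if $\mu(B(x,\rho))\ge\min(c_\mu\rho^d,1)$ for all $x\in M$ and $\rho>0$. It is *$d$-Ahlfors* if also $\mu(B(x,\rho))\le C_\mu\rho^d$. The lower bound implies the packing condition of Definition 1.2 for a suitable $L$.

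Constants may now depend on $c_\mu$ and $C_\mu$, and $n$ is large. We stop an algorithm that exceeds its time bound and clip all outputs to the range $[\|x-y\|,C\|x-y\|]$ given by (2). The loss is then always bounded.

**Theorem 5.1.** In the positive reach model with $\mu$ $d$-standard, there is an estimator with
$$\mathbb E\,l(\widehat D)\le C\left(\frac{\log n}{n}\right)^{\frac2{2d-1}}.$$
Any value $\widehat D(x,y)$ is computed from $X_n$ in time $O(Nn\log n)$ if $\nabla f$ is $L$-Lipschitz, in particular for the induced metric. For general $f$, the estimator is randomized, and the time is $O(Nn\log^4n)$ if $d\ge3$ and $O(Nn^{10/9}\log^4n)$ if $d=2$.

**Theorem 5.2.** In the $\mathcal C^k$ model with $\mu$ $d$-Ahlfors, there is an estimator with
$$\mathbb E\,l(\widehat D)\le C\left(\frac{\log n}{n}\right)^{\frac kd}.$$
The distances from any source to all the samples are computed in time $O(Nn\log n)$. The full distance matrix therefore takes $O(Nn^2\log n)$ time.

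Already for $f=1$, the minimax risk is at least of order $n^{-2/(2d-1)}$ over $d$-standard measures on sets of positive reach [23, Theorem 4.6]. It is at least of order $n^{-k/d}$ over densities bounded above and below on $\mathcal C^k$ submanifolds, for suitable model constants [1, Section 5]. Both theorems are thus optimal up to logarithmic factors among all estimators, whatever their running time.

## 6 Conclusion

Optimal statistical accuracy for geodesic distances is compatible with near-linear running time, both on sets of positive reach and on closed submanifolds of every order of smoothness $k\ge2$.

The results are asymptotic. The constants grow quickly with $d$ and $k$, and those of Theorem 4.4 grow exponentially with the intrinsic diameter. We have not removed the exponent $10/9$ for Lipschitz factors in dimension two. We have also not obtained higher-order rates for manifolds with boundary, which are covered here only as sets of positive reach.

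## A Intermediate Results

### A.1 Local Flatness

We prove Lemma 2.1. Let $p$ be a convex combination of points $x_i\in Y$. Then $\|p-\pi(p)\|\le\rho$ and $\|x_i-\pi(p)\|\le3\rho$. Averaging (1) over the $x_i$ gives $\|p-\pi(p)\|\le9\rho^2/2\tau$, which proves item 1.

For item 2, choose $y_1,\dots,y_{d+1}\in Y$ successively, each farthest from the affine span of $z$ and the previous ones. Call these distances $a_1\ge\dots\ge a_{d+1}$. Return the span of $z,y_1,\dots,y_d$, completed to dimension $d$ if necessary. We must show that $a_{d+1}\le C\rho^2$, and may assume $a_{d+1}>0$.

In the Gram–Schmidt basis, the matrix with columns $y_i-z$ is $\operatorname{diag}(a_i)V$, where $V$ is unit upper triangular with entries in $[-1,1]$. The norm of $V^{-1}$ is bounded in terms of $d$. Hence the simplex with vertices $z,y_1,\dots,y_{d+1}$ contains a $(d+1)$-dimensional ball of radius $a_{d+1}/C$.

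Let $\Phi$ be $\pi$ followed by orthogonal projection onto the span of this simplex. By item 1, $\Phi$ moves points of the ball by at most $5\rho^2/\tau$. Suppose the radius were larger than this. For every $b$ near the center, $p\mapsto b+p-\Phi(p)$ would map the ball into itself, and Brouwer's theorem would give $\Phi(p)=b$ for some $p$. A projection of $M$ would then contain a $(d+1)$-dimensional ball, contradicting the packing condition. ∎

### A.2 Nets

We prove Lemma 2.2. For small $\rho$, project the separated set onto the flat of Lemma 2.1. It remains $\rho/2$-separated, so comparing volumes bounds its size. For $\rho$ bounded below, use the packing condition.

The algorithm is the usual hierarchy of nets [12]. Start with one point at a scale $2^j\rho$ exceeding the diameter, and halve the scale repeatedly. To pass from $2s$ to $s$, scan $X$ and insert a point unless it is within $s$ of one already inserted. Store each inserted point with its parent in the $2s$-net.

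Two points at most $Rs$ apart have parents at most $(R+4)s\le2Rs$ apart. So only $O(1)$ candidates need to be examined for each insertion and each new neighbor list. Every level costs $O(Nn)$. ∎

## B Deterministic Technical Proofs

### B.1 Construction of the Walls

We prove Lemma 3.3. By Lemma 2.2, each sample belongs to $O(1)$ sets $X_z$, and these sets are found within the stated time.

Fix $z$ and use coordinates on its flat with unit length $r^2$. Project $X_z$ and round to a set $Y\subset\mathbb Z^d\cap[-m,m]^d$, where $m=\lceil2\Lambda/r\rceil$. This moves the convex hull by $O(1)$ units. It is therefore enough to compute the $\ell^1$ distance from each grid point $g$ to $\operatorname{conv}Y$ up to an additive constant, and to compare it with a large enough constant threshold.

This distance is the positive part of
$$\max_{\|\omega\|_\infty=1}\big(\langle\omega,g\rangle-s(\omega)\big),\qquad s(\omega)=\max_{y\in Y}\langle\omega,y\rangle.$$
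The expression is $O(m)$-Lipschitz in $\omega$, so we may restrict $\omega$ to $m^{-1}\mathbb Z^d$.

Consider the face $\omega=(\omega',1)$; the other faces are treated in the same way. Let $a(y')=\max\{y_d:(y',y_d)\in Y\}$, with $\max\emptyset=-\infty$. Then
$$s(\omega',1)=\max_{y'}\big(\langle\omega',y'\rangle+a(y')\big),$$
and the maximum over the face is $g_d+\max_{\omega'}(\langle\omega',g'\rangle-s(\omega',1))$.

These are two discrete Legendre transforms on product grids of size $O(m^{d-1})$. Each factors into one-dimensional transforms and takes linear time [14]. Afterwards, each $g$ is tested in constant time. Summing over the $O(r^{-d})$ centers proves the lemma. ∎

### B.2 Accuracy of the Graph

We prove Proposition 3.4.

**Lower bound.** An edge $[p,q]$ with weight $w$ has length $O(r)$ and endpoints within $Cr^2$ of $M$. By Lemma 2.1, the whole segment is within $Cr^2$ of $M$. On it, $\pi$ is $(1+Cr^2)$-Lipschitz and changes $f$ by at most $Cr^2$. With (3), this gives
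$$D(\pi(p),\pi(q))\le(1+Cr^2)\,w(p,q).$$
For an edge between a node $p$ and its center $z$, the result of [8] gives $D(\pi(p),z)\le2L\Lambda r$. Summing along a path yields $D(x,y)\le(1+Cr^2)\widehat D(x,y)$.

**A path near a geodesic.** Let $\gamma$ be a geodesic from $x$ to $y$, parameterized by arc length, and suppose $\|x-y\|>3Kr$. Choose $0=s_0<\dots<s_J=|\gamma|$ with gaps in $[Kr,2Kr]$, and fix $0<j<J$. Definition 3.1 gives a net point $z_j$ within $3r$ of $\gamma(s_j)$.

Apply the same definition to the two arcs of length $r$ adjacent to $[s_j-\Lambda r,s_j+\Lambda r]$. This gives two samples in $X_{z_j}$ within $r^2$ of $\gamma$, one on each side. As $\dot\gamma$ is Lipschitz, an arc of length $O(r)$ is within $O(r^2)$ of its chord. Hence, for $|t-s_j|\le\Lambda r$, the point $\gamma(t)$ is within $Cr^2$ of $\operatorname{conv}X_{z_j}$, and so of the flat at $z_j$.

It follows that $\dot\gamma(s_j)$ is within $Cr$ of the span of $e_1,\dots,e_d$. For some $i$, we thus have $|\langle\dot\gamma(t),e_i\rangle|\ge1/(2\sqrt d)$ on this whole interval. Consequently $\langle\gamma(t)-z_j,e_i\rangle$ vanishes at a time $t_j$ with $|t_j-s_j|\le6\sqrt d\,r$.

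The nearest point $p_j$ to $\gamma(t_j)$ in the grid with normal $e_i$ is within $Cr^2$ of it, and within $(3+6\sqrt d)r+Cr^2\le\Lambda r$ of $z_j$. For $A_1$ large enough, $p_j$ is a node.

For consecutive interior indices, $z_{j+1}-z_j$ differs by at most $7r$ from both $(s_{j+1}-s_j)\dot\gamma(s_j)$ and $(s_{j+1}-s_j)\dot\gamma(s_{j+1})$. Its direction is therefore within $14/K\le1/(4\sqrt d)$ of both tangents, and the two walls are linked. So $x,p_1,\dots,p_{J-1},y$ is a path in the graph.

**Upper bound.** Parameterize this polygon $\beta$ affinely between the times $0,t_1,\dots,t_{J-1},|\gamma|$. If $\|x-y\|\le3Kr$, take the chord instead; then $|\gamma|=O(r)$ by (2). In both cases $e=\beta-\gamma$ vanishes at the endpoints, $\|e\|\le Cr^2$ and $\|\dot e\|\le Cr$.

Since $\|\dot\beta\|\le1+\langle\dot\gamma,\dot e\rangle+\|\dot e\|^2/2$,
$$|\beta|_f\le|\gamma|_f+\int\langle f(\gamma)\dot\gamma,\dot e\rangle+Cr^2|\gamma|.$$
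The map $f(\gamma)\dot\gamma$ is Lipschitz. Integrating by parts, as in the discrete arguments of [3, 23], bounds the integral by $Cr^2|\gamma|$. With (3), we get $\widehat D(x,y)\le(1+Cr^2)D(x,y)$. ∎

### B.3 The Min-Plus Product

We prove Proposition 3.5. Let $z,z',v$ be as in Definition 3.2, let $\rho=\|z-z'\|$, and let $\Pi=I-vv^\top$. For $p,p'\in W$ and $q,q'\in W'$, put $\xi=p'-p$, $\eta=q'-q$ and
$$\square w=w(p,q')+w(p',q)-w(p,q)-w(p',q').$$

**Cross differences.** We claim that
$$\square w=\frac{f(z)}\rho\big(\langle\Pi\xi,\Pi\eta\rangle+\vartheta\|\xi\|\|\eta\|\big)+O(r\|\xi\|+r^3),\qquad|\vartheta|\le\frac1{32d}.\tag{5}$$
Let $\bar f(p,q)$ be the mean of $f$ on $[p,q]$. By (3),
$$w(p,q)=f(z)\|p-q\|+\|p-q\|\big(\bar f(p,q)-f(z)\big)+O(r^3).$$
The second term is $O(r)$-Lipschitz in $p$, so it contributes $O(r\|\xi\|)$.

The mixed Hessian of $\|p-q\|$ is $-(I-\nu\nu^\top)/\|p-q\|$, where $\nu$ is the direction of $q-p$. On $B(z,\Lambda r)\times B(z',\Lambda r)$, it differs from $-\Pi/\rho$ by at most $C_0\Lambda/(K\rho)$, with $C_0$ absolute. Integrating along $\xi$ and $\eta$ gives (5) once $K\ge32dC_0\Lambda$.

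Enclose each wall in a $(d-1)$-dimensional cube of side $\sigma_0=2^jr^2\asymp r$. Subdivide it dyadically down to side $r^2$, where each cube holds at most one node. Fix a representative node in each nonempty cube.

Let $\sigma\ge r^2$ be one of the side lengths. By (5), there is a constant $A$ such that
$$|\square w|\le b:=A\sigma^2/r\tag{6}$$
whenever $p,p'$ share a cube of side $\sigma$ and so do $q,q'$.

**Nearly optimal pairs are few.** Call $(p,q)\in S\times W'$ *good* if $u(p)+w(p,q)\le U(q)+2b$. We show that good pairs meet only $O((r/\sigma)^{d-1})$ pairs of cubes of side $\sigma$.

Two good pairs $(p,q)$ and $(p',q')$ satisfy $\square w\ge-4b$. Hence (5) gives
$$\langle\Pi\xi,\Pi\eta\rangle\ge-\frac{\|\xi\|\|\eta\|}{32d}-C\sigma\|\xi\|-C\sigma^2.$$
Since $\xi$ is orthogonal to the normal $e$ of $W$, we have $\|\Pi\xi\|\ge|\langle v,e\rangle|\|\xi\|\ge\|\xi\|/(4\sqrt d)$, and likewise for $\eta$. Expanding the square,
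$$\|\Pi(\xi+\eta)\|^2\ge\frac{\|\xi\|^2+\|\eta\|^2}{32d}-C\sigma\|\xi\|-C\sigma^2.$$
Therefore
$$\|\xi\|+\|\eta\|\le C\big(\|\Pi(\xi+\eta)\|+\sigma\big).\tag{7}$$

Apply Lemma 2.1 to $\{z,z'\}\cup\pi(W\cup W')$. It shows that $z'$ and all the nodes lie within $Cr^2$ of one $d$-flat $z+F$. So $v$ is within $Cr$ of a unit vector $v_0\in F$.

The vectors $\Pi(p+q-2z)$ then have norm $O(r)$ and lie within $Cr^2$ of the $(d-1)$-dimensional space $F\cap v_0^\perp$. They can be covered by $O((r/\sigma)^{d-1})$ balls of radius $C\sigma$. By (7), the good pairs corresponding to one ball meet $O(1)$ pairs of cubes. This proves the bound.

**The algorithm.** At each level, maintain a list of pairs of cubes $(Q,Q')$ that meet $S$ and $W'$ respectively. The invariant is that the list covers every pair $(p,q)$ attaining $U(q)$. Start with the top pair, and do the following at each level.

1. For each listed $(Q,Q')$, let $q_0$ be the representative of $Q'$. Find a minimizer $p^*$ of $u+w(\cdot,q_0)$ on $Q\cap S$.
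2. Compute $V_Q(q)=u(p^*)+w(p^*,q)$ for all nodes $q\in Q'$. Let $V(q)$ be the minimum of $V_Q(q)$ over the listed pairs.
3. Keep $(Q,Q')$ if $V_Q(q)\le V(q)+b$ for some node $q\in Q'$. The pairs of children of kept pairs form the next list.

By (6), $V_Q(q)\le u(p)+w(p,q)+b$ for all $p\in Q\cap S$ and all nodes $q\in Q'$. Hence $U\le V\le U+b$, and every pair of cubes containing an optimal pair is kept. This preserves the invariant. At the last level, $V=U$.

Each kept pair contains a good pair $(p^*,q)$. The list at side $\sigma$ therefore has $O((r/\sigma)^{d-1})$ entries. Each entry costs $O((\sigma/r^2)^{d-1})$, so each of the $O(\log(1/r))$ levels costs $O(r^{-(d-1)})$. ∎

We record one more property, used in Appendix C.1.

**Lemma B.1.** For each dyadic side $\delta$, the pairs at which this algorithm evaluates $w$ meet $O((r/\delta)^{d-1}\log(1/r))$ pairs of cubes of side $\delta$.

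*Proof.* Steps 1 and 2 each keep one endpoint fixed. At a level $\sigma\ge\delta$, a listed pair therefore contributes $O((\sigma/\delta)^{d-1})$ pairs of cubes. Evaluations at finer levels lie in the pairs listed at level $\delta$. ∎

### B.4 Shortest Paths in the Graph

We prove item 1 of Theorem 3.6. Initialize the labels of the nodes adjacent to $x$. All edges not incident to $x$ or $y$ have weight at least $r$. So once the vertices at distance less than $jr$ have been scanned, those at distance in $[jr,(j+1)r)$ have their final labels.

Scan these vertices together in phase $j$. For each wall containing some of them, let $S$ be that subset and apply Proposition 3.5 to every linked wall. Relax the edges incident to centers individually. After the last phase, relax the edges into $y$.

Because of the edges through its center, the distances from $x$ to the nodes of a wall differ by at most $4L\Lambda r$. Each wall therefore takes part in $O(1)$ phases. Since edge weights are $O(r)$, there are $O(r^{-d})$ phases, and there are $O(r^{-d})$ min-plus products in total.

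If $\nabla f$ is $L$-Lipschitz, each weight costs $O(N)$. Lemma 3.3 and Proposition 3.4 complete the proof. ∎

### B.5 Local Charts

We prove Lemma 4.1. The net $Z$ is $2h$-dense in $M$. Let $R_0\ge6\sqrt d$ be a large constant, and let $Y=Z\cap B(z,2R_0h)$, which has $O(1)$ points. Take for $E_z$ the basis that Lemma 2.1 gives for $Y$.

**The frame.** Let $(t_i)$ be an orthonormal basis of $T_zM$. There are points $y_i\in Y$ within $3h$ of $z+R_0ht_i$. The matrix with columns $(y_i-z)/(R_0h)$ has smallest singular value at least $1/2$. Its columns are within $O(h)$ of both $T_zM$ and the range of $E_z$. These two spaces therefore make an angle $O(h)$.

By the inverse function theorem, $\varphi_z$ is defined on a ball of fixed radius, with bounded derivatives up to order $k$ and $\partial\varphi_z(0)=O(h)$. By [8], the chart covers the part of $M$ in a fixed ball around $z$. Tangent spaces vary in a Lipschitz way, so the first and third bounds of item 1 follow.

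**The fit.** Let $\Omega=E_z^\top(Y-z)$. The values of $\varphi_z$ and $f\circ\psi_z$ on $\Omega$ are known. Fit polynomials of degree at most $k-1$ to them by least squares.

Every point of $B(0,R_0h)$ is within $2h$ of $\Omega$. For a polynomial $p$ of this degree, equivalence of norms gives
$$\sup_{B(0,2R_0h)}\|\partial p\|\le\frac{C_{d,k}}{R_0h}\sup_{B(0,R_0h)}|p|.$$
If $R_0\ge4C_{d,k}$, it follows that $\sup_{B(0,R_0h)}|p|\le2\max_\Omega|p|$.

The Taylor polynomial has residuals $O(h^k)$ on $\Omega$, and hence so does the fit. Apply the last inequality to their difference, composed with any unit linear form. For each fixed $R$, we obtain
$$\partial^j(\widehat\varphi_z-\varphi_z)=O(h^{k-j})\quad\text{on }B(0,Rh),\qquad0\le j\le k,$$
and likewise for $f\circ\psi_z$. This completes item 1 and bounds the coefficients.

**Items 2 and 3.** Both $\partial\varphi_z$ and $\partial\widehat\varphi_z$ are $O(h)$. The error on $\partial\varphi_z^\top\partial\varphi_z$ is therefore $O(h\cdot h^{k-1})$, and the error on its derivative is $O(h\cdot h^{k-2}+h^{k-1})$. This gives item 2.

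The fit is linear in the data, so $E_z^\top\widehat\varphi_z=0$. By item 1, $E_{z'}^\top$ has norm $O(h)$ on $\ker E_z^\top$. Item 3 follows from $\widehat T_{z\to z'}-T_{z\to z'}=E_{z'}^\top(\widehat\varphi_z-\varphi_z)$.

**Item 4.** The polynomial metric $\widehat g_z$ has bounded coefficients and is uniformly positive on a ball of fixed radius. Shortest paths between points of $B(0,Rh)$, for either metric, stay in a ball of radius $O(h)$. By item 2, the two distances agree up to a factor $1+O(h^k)$.

On a fixed neighborhood of the origin, the squared distance of $\widehat g_z$ has the form $v^\top\mathcal G(\zeta,v)v$, where $v=\zeta'-\zeta$ and $\mathcal G$ is smooth with uniformly bounded derivatives. Let $H_z$ be its Taylor polynomial of degree $k+1$. This truncates $\mathcal G$ at degree $k-1$, so the error is $O(h^k\|v\|^2)$.

The coefficients of $H_z$ take $O(1)$ arithmetic operations: expand the exponential map using the geodesic equation, invert the truncated series, and take the squared norm of the result. ∎

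### B.6 Regularity and Approximation of the Rays

We prove Lemma 4.2. Let $P(p)$ be the orthogonal projector onto $T_pM$, and let $\nabla$ be the gradient on $M$. The geodesic equation is
$$P(\gamma)\ddot\gamma=G(\gamma,\dot\gamma),\qquad G(p,v)=\|v\|^2\nabla\log f-2\langle\nabla\log f,v\rangle v.\tag{8}$$
Both $P$ and $G$ are $\mathcal C^{k-1}$. Since the metric is at least $\mathcal C^1$, solutions exist and have constant conformal speed, and geodesics so parameterized are $\mathcal C^2$ solutions [19].

**Stability.** Let $\gamma$ be a ray. Let $\beta$ be a piecewise $\mathcal C^2$ curve on $M$, possibly with jumps, with bounded velocity and acceleration. Write $\mathcal R=P(\beta)\ddot\beta-G(\beta,\dot\beta)$, $e=\beta-\gamma$ and $\omega=P(\gamma)\dot e$. Between jumps,
$$\dot e=\omega+(P(\beta)-P(\gamma))\dot\beta,$$
$$\dot\omega=\partial P[\dot\gamma]\,\dot e+(P(\gamma)-P(\beta))\ddot\beta+G(\beta,\dot\beta)-G(\gamma,\dot\gamma)+\mathcal R.$$
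Thus $\|\dot e\|+\|\dot\omega\|\le C(\|e\|+\|\omega\|)+\|\mathcal R\|$. Grönwall's lemma gives
$$\sup\big(\|e\|+\|\dot e\|\big)\le C\Big(\|e(0)\|+\|\dot e(0)\|+\sum\|\text{jumps of }(\beta,\dot\beta)\|+\int\|\mathcal R\|\Big).\tag{9}$$
In particular, rays are unique, and $(\gamma_\theta,\dot\gamma_\theta)$ is Lipschitz in $\theta$. This proves the regularity claim for $k=2$.

**Regularity for $k\ge3$.** For $f=1$, this gain of one derivative is the theorem of Lange [13], and we follow the same Jacobi field approach. Equation (8) reads $\ddot\gamma=\partial P[\dot\gamma]\dot\gamma+G$. The usual theory of differential equations gives bounded continuous derivatives of $(\gamma,\dot\gamma,\ddot\gamma)$ in $\theta$ up to order $k-2$.

Let $Y$ be a first partial derivative of $\gamma_\theta$ in $\theta$, and now let $\omega=P(\gamma)\dot Y$. Differentiating $P(\gamma)\dot\gamma=\dot\gamma$ and (8) gives
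$$\dot Y=\omega+\partial P[PY]\,\dot\gamma,\qquad\dot\omega=\partial P[\dot\gamma]\,\dot Y-\partial P[PY]\,\ddot\gamma+\partial G[PY,\dot Y].$$
This is a linear system in $(Y,\omega)$. Its coefficients and initial data have bounded continuous derivatives in $\theta$ up to order $k-2$. The same therefore holds for $Y$ and $\dot Y$, which proves the claim.

**Numerical rays.** Suppose that $\|\zeta\|\le3h$ and $\|\dot\zeta\|\le2$ at the start of every step so far. Then Lemma 4.1 applies with $R=10$.

The Taylor polynomial satisfies the geodesic equation of $\widehat g_z$ up to $O(h^{k-1})$. By item 2, the Christoffel symbols $\Gamma$ of $g_z$ differ from those of $\widehat g_z$ by $O(h^{k-1})$. Hence
$$\mathcal R=\partial\psi_z\big(\ddot\zeta+\Gamma(\dot\zeta,\dot\zeta)\big)=O(h^{k-1}).$$
By item 3, each jump of $(\beta_\theta,\dot\beta_\theta)$ is $O(h^k)$. The initial position is exact, and the initial velocity has error $O(h^k)$.

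As there are $O(1/h)$ steps, (9) gives an error $O(h^{k-1})$ up to the start of the next step. Since $\|\dot\gamma_\theta\|\le1$ and $Z$ is $2h$-dense, the bounds $\|\dot\zeta\|\le2$ and $\|\zeta\|\le3h$ hold there too. The lemma follows by induction. ∎

### B.7 Accuracy and Cost of the Beams

We prove Theorem 4.4. Put $\delta=h^{k-1}$ and $\Pi_j=E_jE_j^\top$. By item 1 of Lemma 4.1,
$$E_j^\top\Pi_{j+1}E_j=I-E_j^\top(I-\Pi_{j+1})^2E_j=I+O(h^2).$$
So $E_{j+1}^\top E_j$ has singular values $1+O(h^2)$. Over $O(1/h)$ steps, this gives
$$\|B_j\|+\|B_j^{-1}\|=O(1),\qquad E_{j+1}B_{j+1}-E_jB_j=(\Pi_{j+1}-\Pi_j)E_jB_j=O(h).\tag{10}$$

**Lower bound.** Take any candidate in (4). All the $\zeta_j(\theta,\xi)$ are $O(h)$. Set $x_j=\psi_{z_j}(\zeta_j(\theta,\xi))\in M$. We have $x_0=x$, since $\widehat T_{z\to z}$ is the identity and $\sum_a\lambda_a=1$.

By items 3 and 4 of Lemma 4.1, the value of $H_{z_j}$ in $S_J$ is $D(x_j,x_{j+1})^2+O(h^{k+2})$. Hence the objective in (4) equals $(1+O(h^k))\mathcal S$, where
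$$\mathcal S=\sum_{j<J}\left(\frac h2+\frac{D(x_j,x_{j+1})^2}{2h}\right)+D(x_J,y).\tag{11}$$
Each summand is at least $D(x_j,x_{j+1})$, so $\mathcal S\ge D(x,y)$.

**A candidate near a geodesic.** A geodesic from $x$ to $y$ is an initial part of a ray $\gamma=\gamma_\theta$. Choose $\Theta\ni\theta$ and $J=\lfloor D(x,y)/h\rfloor$. By Lemma 4.2, $\|z_J-y\|\le Ch$. If $J=0$, then $\mathcal S=D(x,y)$, so assume $J\ge1$.

Let $\epsilon=\sum_a\lambda_a(\theta)\beta_{\theta_a}-\gamma$. The interpolation reproduces polynomials of degree $k-2$, and $\sum_a|\lambda_a|=O(1)$. Lemma 4.2 therefore shows that $\dot\epsilon=O(\delta)$ and that the jumps of $\epsilon$ are $O(h\delta)$. Since $\epsilon(0)=0$,
$$\epsilon((j+1)h)-\epsilon(jh)=O(h\delta),\qquad\epsilon(jh)=O(jh\delta).\tag{12}$$

The difference between the coordinates of $x_j$ and $\gamma(jh)$ in chart $z_j$ is
$$\Delta_j=E_j^\top\epsilon(jh)+jhB_j\xi+O(h^{k+1}),$$
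where the last term does not depend on $\xi$. Choose $\xi$ so that $\Delta_J=0$. By (10) and (12), $\|\xi\|\le C\delta\le Ch$. This bound and the bound on $\|z_J-y\|$ do not depend on $A_2$, so the candidate is admissible for $A_2$ large enough.

Since $\partial\varphi_{z_j}=O(h)$ and $\Delta_j=O(\delta)$,
$$e_j:=x_j-\gamma(jh)=\Pi_j\epsilon(jh)+jhE_jB_j\xi+O(h\delta).$$
Thus $e_0=e_J=0$. By (10), (12) and $\Pi_{j+1}-\Pi_j=O(h)$, we also have $e_{j+1}-e_j=O(h\delta)$.

**Upper bound.** Let $\tilde e$ interpolate the $e_j$ linearly on $[0,Jh]$, and let $\beta=\pi(\gamma+\tilde e)$. Then $\beta(jh)=x_j$.

The differential of $\pi$ at $p$ is $(I-\mathcal A)^{-1}P(\pi(p))$, where $\mathcal A$ is the shape operator in the normal direction $p-\pi(p)$. Hence $\partial\pi(\gamma+\tilde e)=P(\gamma)+O(\delta)$. It follows that $e=\beta-\gamma$ satisfies $\|e\|+\|\dot e\|=O(\delta)$ and vanishes at both ends.

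Expanding and integrating by parts,
$$\int_0^{Jh}f(\beta)^2\|\dot\beta\|^2=Jh+2\int_0^{Jh}\Big\langle f\|\dot\gamma\|^2\nabla f-\frac{\mathrm d}{\mathrm dt}(f^2\dot\gamma),\,e\Big\rangle+O(Jh\delta^2).$$
By (8), the first vector in the inner product is bounded and normal to $M$ at $\gamma(t)$. The normal component of $e$ is at most $\|e\|^2/2\tau$. The left side is therefore $Jh(1+O(\delta^2))$.

By Cauchy–Schwarz, $D(x_j,x_{j+1})^2\le h\int_{jh}^{(j+1)h}f(\beta)^2\|\dot\beta\|^2$. Also $D(x_J,y)=D(x,y)-Jh$, because $x_J=\gamma(Jh)$. Substituting in (11) gives $\mathcal S\le(1+C\delta^2)D(x,y)$. As $\delta^2\le h^k$, we conclude that $l(\widehat D)\le Ch^k$.

**Cost.** The net has $O(h^{-d})$ points, so $n=O(mh^{-d})$, and Lemmas 2.2 and 4.1 fit in the stated time. There are $O(h^{-d})$ pairs $(\Theta,J)$. Advancing the rays of a beam by one step and updating the coefficients of $S_J$ costs $O(N)$.

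Each pair concerns the $O(m)$ samples within $A_2h$ of $z_J$, which the neighbor lists provide. For each of them, the statement that the inner minimum in (4) is at most a given number is a first-order formula over the reals of fixed size. By Tarski–Seidenberg quantifier elimination [7], it can be decided with $O(1)$ arithmetic operations and comparisons on its coefficients.

For $J\ge1$, the inner minimum lies in $[h/2,C]$, and bisection finds it within $h^{k+1}$ in $O(\log(1/h))$ steps. For $J=0$, the objective is constant and is evaluated directly. This gives the time bound. A single target $y\in M$ needs at most one minimization per pair. ∎

### B.8 Lower Bound on the Number of Evaluations

We prove Proposition 4.6. Run the algorithm on $f=2$. The sphere contains $2n$ disjoint balls of radius $\rho\asymp n^{-1/d}$, and at least $n$ of them contain no query. In each of these, subtract from $f$ a smooth nonnegative bump of height $\rho^k/C$.

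The new function $\tilde f$ belongs to the model and gives the same answers, while $\int(2-\tilde f)\ge\rho^k/C$. In polar coordinates, the volume element is at most the product of the length element of meridians and the volume element of the equator. So $2-\tilde f$ has integral at least $\rho^k/C$ along some meridian. The distances between the poles for $f$ and $\tilde f$ differ by at least this amount. ∎

## C Probabilistic Technical Proofs

### C.1 Weights for a Lipschitz Conformal Factor

We prove item 2 of Theorem 3.6. The $O(r^{-(d-1)})$ edges incident to $x$ or $y$ use the trapezoidal rule with $\lceil1/r\rceil$ intervals, at total cost $O(Nr^{-d})$.

For nodes $p,q$ of linked walls, let $p_\delta,q_\delta$ be the representatives of their cubes of side $\delta$. The mean of $f$ on $[p,q]$ is
$$\bar f(p,q)=\bar f(p_{\sigma_0},q_{\sigma_0})+\sum_{r^2\le\delta<\sigma_0}\int_0^1F_\delta(t)\,\mathrm dt,$$
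where the sum is dyadic and
$$F_\delta(t)=f\big((1-t)p_\delta+tq_\delta\big)-f\big((1-t)p_{2\delta}+tq_{2\delta}\big).$$
Compute the first term to precision $O(r^2)$ by the trapezoidal rule, once for each pair of walls.

The function $F_\delta$ depends only on the pair of cubes of side $\delta$. It is bounded by $C\delta$ and is $Cr$-Lipschitz. Divide $[0,1]$ into
$$m_\delta=\left\lceil\log^3(1/r)\,\min\big((\delta/r^2)^2,\ r^{-2/3}\big)\right\rceil$$
equal intervals. Draw one independent uniform point in each, and estimate $\int F_\delta$ by the average at these points. Use the same points for all pairs of cubes. Let $w(p,q)$ be $\|p-q\|$ times the resulting estimate of $\bar f(p,q)$.

Each sampled value ranges over an interval of length at most $C\min(\delta,r/m_\delta)$, and there are $r^{-O(1)}$ integrands. By Hoeffding's inequality and a union bound, with probability at least $1-r^2$ every error is at most
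$$C\min\Big(\delta,\frac r{m_\delta}\Big)\sqrt{\frac{\log(1/r)}{m_\delta}}\le\frac{Cr^2}{\log(1/r)}.$$
Summing over the levels proves (3) for all edges at once. On this event, Propositions 3.4 and 3.5 and Lemma B.1 apply, whichever edges the algorithm reads.

Compute each average only when it is first needed, and store it in the tree of pairs of cubes. By Lemma B.1, one min-plus product costs at most
$$CN\log(1/r)\sum_\delta(r/\delta)^{d-1}m_\delta.$$
Writing $\delta=sr^2$, each term of the sum is at most
$$Cr^{-(d-1)}\log^3(1/r)\cdot s^{-(d-1)}\min(s^2,r^{-2/3}).$$
The last factor is at most $1$ if $d\ge3$, and at most $r^{-1/3}$ if $d=2$. There are $O(\log(1/r))$ terms and $O(r^{-d})$ products, which gives the stated time. ∎

### C.2 Convergence on a Set of Positive Reach

We prove Theorem 5.1. Fix an integer $m\ge\mathcal T^{-1/2}$. A geodesic $\gamma$ of length $r$, parameterized by arc length, is within $r^2/8$ of its linear interpolation at the times $ir/m$, $0\le i\le m$.

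Classify these geodesics by the nearest points to the $\gamma(ir/m)$ in a fixed $r^2/8$-net of $M$. There are $r^{-O(1)}$ classes, and two geodesics in one class are uniformly within $r^2/2$ of each other. Choose one geodesic in each class.

Along a chosen geodesic, points spaced by arc length $2r^2$ are the centers of at least $1/(2r)$ disjoint balls of radius $r^2/2$. Their union has measure at least $r^{2d-1}/C$. If each of these unions contains a sample, then $X_n$ meets the geodesics at scale $r$. This fails with probability at most
$$r^{-C}\exp(-nr^{2d-1}/C).$$
Take $r=(A\log n/n)^{1/(2d-1)}$ with $A$ large enough that this is at most $1/n$. Since the loss is bounded, Theorem 3.6 gives $\mathbb E\,l(\widehat D)\le Cr^2$, with the stated running times. ∎

### C.3 Convergence on a Smooth Manifold

We prove Theorem 5.2. Let $h=(A\log n/n)^{1/d}$. A union bound over an $h/2$-net of $M$ gives
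$$\mathbb P\big(d_H(M,X_n)>h\big)\le Ch^{-d}\exp\big(-nc_\mu(h/2)^d\big)\le n^{-k}$$
for $A$ large enough.

Given one sample, the number of other samples within $h$ of it is binomial with mean $O(\log n)$. By Chernoff's bound and a union bound, all these counts are $O(\log n)$ with probability at least $1-n^{-k}$.

On these two events, Theorem 4.4 applies with $m=O(\log n)$, so that $mh^{-d}=O(n)$. The loss is then $O(h^k)$ and the time is $O(Nn\log n)$. The complement contributes $O(n^{-k})$ to the expected loss. ∎
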